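\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\1{\mathds 1}
\newcommand\gS{\mathfrak S}
\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\hat{\widehat}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}


\title[Spectral clusters without oscillatory integrals]{Spectral cluster bounds for orthonormal systems\\ without oscillatory integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

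\begin{document}

\begin{abstract}
We give a short proof of the Frank--Sabin spectral cluster bounds for orthonormal systems on compact Riemannian manifolds, in every dimension $N\ge2$ and for every exponent, including the critical one. It combines a scaling estimate for the Hadamard parametrix with the three lines theorem. Stationary phase and Carleson--Sj\"olin theory are not used, and neither Sogge's bounds nor the pointwise Weyl law are assumed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is about how strongly a family of orthonormal functions with nearly equal frequencies can concentrate on a manifold. Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $N\ge2$ and $\Delta_g\ge0$ is its Laplace--Beltrami operator. For $\lambda\ge1$ we set
$$
\Pi_\lambda:=\1(\lambda^2\le\Delta_g<(\lambda+1)^2),\qquad E_\lambda:=\Pi_\lambda L^2(M).
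$$
To a subspace $Q\subset E_\lambda$ with orthonormal basis $(f_j)$ one associates the density $\rho^Q:=\sum_j|f_j|^2$.

For $Q=E_\lambda$, the bound $\rho^Q\le C\lambda^{N-1}$ is part of the sharp Weyl law of Avakumovi\'c, Levitan and H\"ormander, see \cite{Ho68}. For $\dim Q=1$, the optimal bounds on $\rho^Q$ are Sogge's \cite{So88}. Frank and Sabin \cite[Thm. 2]{FS} showed that both are instances of the inequality
\begin{equation}\label{eq:intro}
\norm{\rho^Q}_{L^{p/2}(M)}\le C\lambda^{2s(p)}(\dim Q)^{1/\alpha(p)},\qquad 2\le p\le\infty.
\end{equation}
Their full statement, with the values of the exponents, is Theorem \ref{thm:main} below. Our purpose is to give a simpler proof of it.

The difficulty lies at the exponent $p=2(N+1)/(N-1)$. In \cite{FS}, the Hadamard parametrix and stationary phase turn a smoothed version of $\Pi_\lambda$ into an oscillatory integral operator whose phase is the geodesic distance. One checks a curvature condition, localizes, and freezes a variable. One then applies Schatten space interpolation to the analytic family from Stein's proof of his oscillatory integral theorem \cite[Ch. IX]{St}. The two bounds on that family rest in turn on H\"ormander's $L^2$ theorem and on a second use of stationary phase. Cuenin \cite{Cu} has a short proof of a stronger resolvent bound, but it uses the oscillatory integral theorem of \cite{FS}. A different route is taken by Nguyen \cite{Ng} for semi-classical operators and by Cuenin, Nguyen and Su \cite{CNS} for nonsmooth metrics. They microlocalize, treat one space variable as time, and use dispersive bounds for the resulting pseudo-differential evolution.

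We work with functions of $\Delta_g$ from beginning to end. The usual proof of the Weyl bound shows that, for a cut-off $\chi$ with small support, the operator
\begin{equation}\label{eq:family-intro}
\int_\R(1+i\lambda t)^{z-1}e^{-i\lambda t}\chi(t)\cos(t\sqrt{\Delta_g})\,dt
\end{equation}
has a kernel of size $\lambda^{N-1}$ when $z=1$. The point is that \emph{the same bound holds up to $\re z=(N+1)/2$}, and that this follows from the parametrix by scaling alone (Theorem \ref{thm:kernel}). On the line $\re z=0$, the spectral theorem shows that \eqref{eq:family-intro} has norm $O(\lambda^{-1})$. The three lines theorem then gives the critical case of \eqref{eq:intro}. There is no dyadic or microlocal decomposition, and odd and even dimensions are treated together.

Two ideas are borrowed. Interpolating an analytic family between the operator norm and the Hilbert--Schmidt norm, and passing to orthonormal systems by duality, is the method of \cite{FSrest}, which builds on Stein's proof of the Stein--Tomas theorem. It was applied to spectral measures on asymptotically conic manifolds in \cite{GHK}. Weighting the wave propagator by a complex power of time is a device used by Huang and Sogge \cite[Sec. 3]{HS} for single functions on hyperbolic space, where the propagator is explicit. Theirs is the closest argument we know of; see also \cite{HHH} for locally symmetric spaces. What we add is the elementary kernel bound that makes such a family work on an arbitrary manifold, and the observation that it replaces all of the oscillatory integral theory in the proof of \eqref{eq:intro}. The other results of \cite{FS}, on general phase functions, pseudo-differential operators and optimality, are not reproved here.

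Section \ref{sec:kernel} contains the kernel bound and Section \ref{sec:clusters} the proof of the Frank--Sabin theorem. The only geometric input is the classical Hadamard parametrix. So that the whole argument is on the page, we recall its construction in Appendix \ref{app:hadamard}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kernel bounds on time averages of the wave propagator}\label{sec:kernel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We put $m:=(N-1)/2$ and fix $0<\delta\le1$ such that $2\delta$ is smaller than the injectivity radius of $M$. Constants $C$ depend only on $(M,g)$. For $\phi\in C_0^\infty(-\delta,\delta)$ let $\hat\phi(\tau):=\int_\R\phi(t)e^{-it\tau}\,dt$ and
\begin{equation}\label{eq:K}
K[\phi]:=\int_\R\phi(t)\cos(t\sqrt{\Delta_g})\,dt=\tfrac12\hat\phi(\sqrt{\Delta_g})+\tfrac12\hat\phi(-\sqrt{\Delta_g}).
\end{equation}
This operator depends only on the even part of $\phi$. Its integral kernel is smooth, since $\hat\phi$ decays rapidly.

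\begin{theorem}\label{thm:kernel}
Let $\lambda\ge1$ and let $\phi\in C_0^\infty(-\delta,\delta)$ satisfy
\begin{equation}\label{eq:hyp}
|\phi^{(j)}(t)|\le\lambda^j(1+\lambda|t|)^m,\qquad t\in\R,\quad 0\le j\le2N.
\end{equation}
Then $|K[\phi](x,y)|\le C\lambda^{N-1}$ for all $x,y\in M$.
\end{theorem}

\begin{remark}
The model case is $\R^3$, where $m=1$. For even $\phi$, Kirchhoff's formula gives the kernel $-\phi'(r)/(2\pi r)$ with $r=|x-y|$. This is $O(\lambda^2)$: use \eqref{eq:hyp} with $j=1$ if $\lambda r\ge1$, and with $j=2$, together with $\phi'(0)=0$, if $\lambda r\le1$.
\end{remark}

In general the kernel is, to leading order, a derivative of order $m$ with respect to the variable $s=t^2$. To state this we need some notation. The operator
\begin{equation}\label{eq:D}
D\phi(t):=\frac{\phi'(t)}{2t}=\frac12\int_0^1\phi''(\theta t)\,d\theta
\end{equation}
preserves the class of smooth even functions. Hence an even $\phi\in C_0^\infty(\R)$ can be written as $\phi(t)=\Phi(t^2)$ with $\Phi\in C_0^\infty([0,\infty))$, and $\Phi^{(j)}(t^2)=D^j\phi(t)$. For $a\in\R$, the fractional integral of $\Phi$ is
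\begin{equation}\label{eq:I}
I^a\Phi(s):=\frac{(-1)^n}{\Gamma(a+n)}\int_0^\infty\sigma^{a+n-1}\,\Phi^{(n)}(s+\sigma)\,d\sigma,\qquad s\ge0,
\end{equation}
where $n\ge0$ is an integer with $a+n>0$. Integration by parts shows that the choice of $n$ does not matter. It also shows that, if $\Phi$ vanishes near $s$, we may take $n=0$ for every $a$, with $1/\Gamma(a)=0$ at the poles of $\Gamma$.

\begin{proposition}[Hadamard parametrix]\label{prop:hadamard}
There are bounded functions $u_0,\dots,u_{2N}$ on $M\times M$ such that for every even $\phi\in C_0^\infty(-\delta,\delta)$, written as $\phi(t)=\Phi(t^2)$, and all $x,y\in M$,
$$
\Big|K[\phi](x,y)-\sum_{k=0}^{2N}u_k(x,y)\,I^{k-m}\Phi\big(d_g(x,y)^2\big)\Big|\le C\norm{\phi}_{L^1(\R)}.
$$
\end{proposition}

This is the standard short-time expansion of the wave kernel in the distributions $|t|(t^2-d_g^2)_+^{k-m-1}/\Gamma(k-m)$, integrated against $\phi$. See \cite{Be}, \cite[Sec. 17.4]{Ho3}, \cite[Thm. 3.1.5]{So14}, or Appendix \ref{app:hadamard}.

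\begin{proof}[Proof of Theorem \ref{thm:kernel}]
We may assume that $\phi(t)=\Phi(t^2)$ is even. Note that $\norm{\phi}_{L^1}\le C\lambda^m$ and that $I^a\Phi(r^2)=0$ for $r\ge1$. By Proposition \ref{prop:hadamard} it therefore suffices to show that
\begin{equation}\label{eq:goal}
|I^{k-m}\Phi(r^2)|\le C\lambda^{2m},\qquad 0\le r\le1,\quad 0\le k\le2N.
\end{equation}

Suppose that an even function $\psi$ and its derivatives up to order $n+2$ are $O((1+|t|)^b)$. Then $D\psi$ and its derivatives up to order $n$ are $O((1+|t|)^{b-1})$, by the first expression in \eqref{eq:D} for $|t|\ge1$ and by the second for $|t|\le1$. Applying this $j$ times, starting from $\psi(t)=\phi(t/\lambda)$, we get
\begin{equation}\label{eq:Phi}
|\Phi^{(j)}(t^2)|\le C\lambda^{2j}(1+\lambda|t|)^{m-j},\qquad 0\le j\le N.
\end{equation}

We now rescale $\Phi$ by the length on which it varies near $r^2$. Set
$$
w:=1+\lambda r,\qquad \ell:=w/\lambda^2\le2,\qquad G(\sigma):=\Phi(r^2+\ell\sigma).
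$$
Then $I^a\Phi(r^2)=\ell^aI^aG(0)$, and $G(\sigma)=0$ for $\ell\sigma\ge1$. For $\sigma\ge0$ and $t=\sqrt{r^2+\ell\sigma}$ we have $w\le1+\lambda t\le w(1+\sqrt\sigma)$, so \eqref{eq:Phi} gives
$$
|G^{(j)}(\sigma)|\le Cw^j(1+\lambda t)^{m-j}\le Cw^m(1+\sqrt\sigma)^m,\qquad 0\le j\le N.
$$
Fix a smooth function $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We use \eqref{eq:I} with $n=N$ for $\zeta G$ and with $n=0$ for $(1-\zeta)G$, and obtain
\begin{align*}
|I^{k-m}\Phi(r^2)|&\le C\ell^{k-m}w^m\left(1+\int_1^\infty\1(\ell\sigma\le1)\,\sigma^{k-m-1}\sigma^{m/2}\,d\sigma\right)\\
&\le C\left(\frac w\ell\right)^m\left(2^k+\int_1^\infty\sigma^{-1-m/2}\,d\sigma\right).
\end{align*}
The last integral converges because $N\ge2$. Since $w/\ell=\lambda^2$, this is \eqref{eq:goal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral cluster bounds}\label{sec:clusters}
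%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove the theorem of Frank and Sabin \cite[Thm. 2]{FS}.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $(M,g)$, such that for all $\lambda\ge1$, all $2\le p\le\infty$, all orthonormal systems $(f_j)_{j\in J}\subset E_\lambda$ and all $\nu=(\nu_j)_{j\in J}\subset\C$,
\begin{equation}\label{eq:main}
\Big\|\sum_{j\in J}\nu_j|f_j|^2\Big\|_{L^{p/2}(M)}\le C\lambda^{2s(p)}\norm{\nu}_{\ell^{\alpha(p)}(J)},
\end{equation}
where
$$
\left\{\begin{array}{lll}
s(p)=\frac{N-1}{2}\left(\frac12-\frac1p\right), & \quad\alpha(p)=\frac{2p}{p+2} & \quad\text{if}\ \ 2\le p\le\frac{2(N+1)}{N-1},\\[1ex]
s(p)=N\left(\frac12-\frac1p\right)-\frac12, & \quad\alpha(p)=\frac{p(N-1)}{2N} & \quad\text{if}\ \ \frac{2(N+1)}{N-1}\le p\le\infty.
\end{array}\right.
$$
\end{theorem}

\begin{remark}
The operator version \cite[Thm. 3]{FS} states that $\rho_\gamma(x):=\gamma(x,x)$ satisfies $\norm{\rho_\gamma}_{L^{p/2}}\le C\lambda^{2s(p)}\norm{\gamma}_{\gS^{\alpha(p)}}$ whenever $\gamma=\Pi_\lambda\gamma\Pi_\lambda$, where $\gS^\alpha$ is the Schatten class. It follows from \eqref{eq:main} by diagonalizing the real and imaginary parts of $\gamma$.
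\end{remark}

Choose an even function $0\le\eta\in C_0^\infty(-\delta/2,\delta/2)$ with integral $2$, and let $\chi:=\eta*\eta$. Then $\hat\chi=\hat\eta^{\,2}\ge0$ on $\R$, and $\hat\chi\ge4\cos^2(1/2)\ge2$ on $[-1,1]$. For $z\in\C$ we define, with the principal branch of the power,
$$
\phi_z(t):=e^{z^2-1}(1+i\lambda t)^{z-1}e^{-i\lambda t}\chi(t),\qquad T_z:=K[\phi_z].
$$
This is an entire family of bounded operators on $L^2(M)$.

\begin{lemma}\label{lem:family}
For all $\lambda\ge1$ we have
\begin{align}
&T_1\ge\Pi_\lambda,\label{eq:T1}\\
&\sup_{x,y\in M}|T_z(x,y)|\le C\lambda^{N-1}&&\text{if}\ \ 0\le\re z\le\tfrac{N+1}2,\label{eq:Tkernel}\\
&\norm{T_z}_{L^2\to L^2}\le C\lambda^{-1}&&\text{if}\ \ \re z=0.\label{eq:Tnorm}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:K} we have $T_1=\frac12\hat\chi(\lambda+\sqrt{\Delta_g})+\frac12\hat\chi(\lambda-\sqrt{\Delta_g})$, which gives \eqref{eq:T1}.

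For $0\le\re z\le m+1$ and $j\le2N$, the Leibniz rule yields
$$
|\phi_z^{(j)}(t)|\le C(1+|z|)^je^{\frac\pi2|\im z|-|\im z|^2}\lambda^j(1+\lambda|t|)^m\le C\lambda^j(1+\lambda|t|)^m.
$$
Thus \eqref{eq:Tkernel} follows from Theorem \ref{thm:kernel}.

For $\re z=0$ we insert Euler's integral $\Gamma(1-z)(1+i\lambda t)^{z-1}=\int_0^\infty\sigma^{-z}e^{-\sigma(1+i\lambda t)}\,d\sigma$ and find, for all $\tau\in\R$,
$$
|\hat{\phi_z}(\tau)|=\left|\frac{e^{z^2-1}}{\Gamma(1-z)}\int_0^\infty\sigma^{-z}e^{-\sigma}\,\hat\chi(\tau+\lambda+\lambda\sigma)\,d\sigma\right|\le\frac C\lambda\norm{\hat\chi}_{L^1(\R)}.
$$
Here we used that $|\Gamma(1-ib)|^{-2}=\sinh(\pi b)/(\pi b)\le e^{\pi|b|}$ for real $b$. Now \eqref{eq:Tnorm} follows from \eqref{eq:K} and the spectral theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix the system $(f_j)$, which is finite, and write $\rho:=\sum_j\nu_j|f_j|^2$. The map $\nu\mapsto\rho$ is linear, and $s(p)$ and $1/\alpha(p)$ are affine functions of $1/p$ on each of the two ranges. By the Riesz--Thorin theorem, only $p=2$, $p=\infty$ and $p=\frac{2(N+1)}{N-1}$ have to be considered.

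For $p=2$, \eqref{eq:main} is the triangle inequality. For $p=\infty$ it follows from \eqref{eq:T1} and \eqref{eq:Tkernel}, which give
$$
\sum_j|f_j(x)|^2\le\Pi_\lambda(x,x)\le T_1(x,x)\le C\lambda^{N-1}.
$$

Let now $p=\frac{2(N+1)}{N-1}$ and $q:=N+1$. Then $2s(p)=(N-1)/q$, and $\alpha(p)=q'$ is the exponent dual to $q$. We claim that for every continuous $W>0$ on $M$ with $\norm{W}_{L^q}=1$,
\begin{equation}\label{eq:schatten}
S:=\tr(W\Pi_\lambda W)^q\le C\lambda^{N-1}.
\end{equation}
We may assume that $S>0$. Let $a_n>0$ be the finitely many non-zero eigenvalues of $W\Pi_\lambda W$, with orthonormal eigenfunctions $h_n$, so that $S=\sum_na_n^q$. The function
$$
F(z):=\sum_na_n^{q-z}\,\langle h_n,W^zT_zW^zh_n\rangle
$$
is entire (the inner product is linear in its second argument). By \eqref{eq:Tkernel} it is bounded on the strip $0\le\re z\le q/2$, and by \eqref{eq:T1} we have $F(1)\ge S$. On the line $\re z=0$, \eqref{eq:Tnorm} gives $|F(z)|\le CS\lambda^{-1}$. On the line $\re z=q/2$ we use the Cauchy--Schwarz inequality, the bound $\sum_n|\langle h_n,Ah_n\rangle|^2\le\norm{A}_{\gS^2}^2$ and \eqref{eq:Tkernel} to get
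$$
|F(z)|\le S^{1/2}\left(\iint_{M\times M}W(x)^q|T_z(x,y)|^2W(y)^q\,dv_g(x)\,dv_g(y)\right)^{1/2}\le CS^{1/2}\lambda^{N-1}.
$$
Since $q-2=N-1$, the three lines theorem yields
$$
S\le F(1)\le C\big(S\lambda^{-1}\big)^{1-2/q}\big(S^{1/2}\lambda^{N-1}\big)^{2/q}=CS^{1-1/q}\lambda^{(N-1)/q},
$$
which proves \eqref{eq:schatten}.

The operator $B:=\Pi_\lambda W^2\Pi_\lambda\ge0$ has the same non-zero eigenvalues as $W\Pi_\lambda W$, with the same multiplicities. By Jensen's inequality and the orthonormality of the $f_j$,
$$
\sum_j\langle f_j,Bf_j\rangle^q\le\sum_j\langle f_j,B^qf_j\rangle\le\tr B^q=S.
$$
H\"older's inequality and \eqref{eq:schatten} therefore give
$$
\int_MW^2|\rho|\,dv_g\le\sum_j|\nu_j|\,\langle f_j,Bf_j\rangle\le S^{1/q}\norm{\nu}_{\ell^{q'}}\le C\lambda^{(N-1)/q}\norm{\nu}_{\ell^{q'}}.
$$
The exponents $q/2$ and $p/2$ are dual, so the supremum of the left side over all admissible $W$ is $\norm{\rho}_{L^{p/2}}$. This proves \eqref{eq:main}.
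\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hadamard parametrix}\label{app:hadamard}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Proposition \ref{prop:hadamard}. The construction is the classical one of Hadamard and M.~Riesz (see \cite{Be,Ho3,So14}), written in terms of test functions. We use the identities
\begin{equation}\label{eq:rules}
(I^a\Phi)'=I^a\Phi'=-I^{a-1}\Phi,\qquad I^a(s\Phi)=sI^a\Phi+aI^{a+1}\Phi,\qquad I^aI^b=I^{a+b}.
\end{equation}
The first two are read off from \eqref{eq:I}, and the third follows from the first and Euler's beta integral.

\begin{proof}[Proof of Proposition \ref{prop:hadamard}]
Fix $y\in M$. In normal coordinates $x$ on the ball of radius $2\delta$ around $y$, write $r=|x|=d_g(x,y)$ and $dv_g=\Theta(x)\,dx$, so that $\Theta(0)=1$. Define
$$
u_0:=\pi^{-m}\Theta^{-1/2},\qquad u_k(x):=-\frac14\Theta(x)^{-1/2}\int_0^1\theta^{k-1}\big(\Theta^{1/2}\Delta_gu_{k-1}\big)(\theta x)\,d\theta\quad(k\ge1).
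$$
These functions are smooth in $(x,y)$ and, with $u_{-1}:=0$, they solve
\begin{equation}\label{eq:transport}
4\Theta^{-1/2}(r\partial_r+k)(\Theta^{1/2}u_k)=-\Delta_gu_{k-1},\qquad k\ge0.
\end{equation}
For $\phi\in C_0^\infty(-\delta,\delta)$ with even part $\Phi(t^2)$, let
$$
\Phi_k:=I^{k-m}\Phi,\qquad H[\phi](x):=\sum_{k=0}^{2N}u_k(x)\,\Phi_k(r^2).
$$
This is a smooth function supported in $\{r<\delta\}$. In particular, the $u_k$ in the proposition may be taken to be zero for $r\ge\delta$.

\emph{Step 1: the equation for $H$.} The even part of $\phi''$ is $4s\Phi''+2\Phi'$ at $s=t^2$, and by \eqref{eq:rules}
$$
I^{k-m}(4s\Phi''+2\Phi')=4s\Phi_k''+(2N-4k)\Phi_k'.
$$
On the other hand, in geodesic polar coordinates,
$$
\Delta_g\big(u_k\Phi_k(r^2)\big)=-u_k\big(4r^2\Phi_k''+2N\Phi_k'\big)-4\Theta^{-1/2}r\partial_r(\Theta^{1/2}u_k)\,\Phi_k'+(\Delta_gu_k)\,\Phi_k.
$$
Using $\Phi_k'=-\Phi_{k-1}$ and \eqref{eq:transport}, we obtain a telescoping sum,
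\begin{equation}\label{eq:Heq}
H[\phi'']+\Delta_gH[\phi]=\sum_{k=0}^{2N}\big((\Delta_gu_k)\Phi_k-(\Delta_gu_{k-1})\Phi_{k-1}\big)=(\Delta_gu_{2N})\Phi_{2N}=\int_\R\phi(t)R_t\,dt,
\end{equation}
where, for $|t|<\delta$,
$$
R_t:=(\Delta_gu_{2N})\,\frac{|t|\,(t^2-r^2)_+^{2N-m-1}}{\Gamma(2N-m)}.
$$
Since $2N-m-1>N$, the map $t\mapsto R_t\in C^N(M)$ is continuous, and it is bounded uniformly in $y$.

\emph{Step 2: comparison with $K$.} Let $f$ be a real eigenfunction with $\Delta_gf=\mu^2f$. The map $V:\phi\mapsto\langle f,H[\phi]\rangle$ is an even distribution on $(-\delta,\delta)$, and \eqref{eq:Heq} says that $V''+\mu^2V=\langle f,R_t\rangle$. The right side is continuous. Hence $V$ is an even $C^2$ function, and
\begin{equation}\label{eq:V}
V(t)=V(0)\cos(\mu t)+\int_0^t\frac{\sin(\mu(t-t'))}{\mu}\,\langle f,R_{t'}\rangle\,dt',
\end{equation}
where the quotient means $t-t'$ if $\mu=0$. To compute $V(0)$ we test against $\epsilon^{-1}\phi(t/\epsilon)$, where $\phi$ is even with integral $1$. This replaces $\Phi_k(r^2)$ by $\epsilon^{2k-N}\Phi_k(r^2/\epsilon^2)$, so only the term $k=0$ survives as $\epsilon\to0$. By polar coordinates and \eqref{eq:rules},
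$$
V(0)=f(y)\,\pi^{-m}\int_{\R^N}\Phi_0(|x|^2)\,dx=f(y)\sqrt\pi\,I^{N/2}\Phi_0(0)=f(y)\sqrt\pi\,I^{1/2}\Phi(0)=f(y).
$$
Since \eqref{eq:V} holds for every $f$ in an orthonormal basis, we conclude that for all $\phi\in C_0^\infty(-\delta,\delta)$,
$$
H[\phi]-K[\phi](\cdot,y)=\int_\R\phi(t)\int_0^t\frac{\sin((t-t')\sqrt{\Delta_g})}{\sqrt{\Delta_g}}\,R_{t'}\,dt'\,dt.
$$
By the spectral theorem, the inner integral is bounded in the Sobolev space $H^N(M)$, uniformly in $y$ and $|t|<\delta$. The embedding $H^N(M)\subset C(M)$ completes the proof.
\end{proof}

\end{document}
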